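\documentclass[10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}

\title{Combining relatively hyperbolic groups without curvature or fullness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ act cocompactly on a simply connected complex $X$, with relatively hyperbolic vertex groups in which the edge groups are relatively quasiconvex, and let $\hX$ be obtained by coning off the domains of the parabolic points. We show that if $\hX$ satisfies a linear isoperimetric inequality and long embedded paths have finite or parabolic stabilizers, then $G$ is relatively hyperbolic and the cell stabilizers are relatively quasiconvex. When fixed sets are connected, both conditions are also necessary. This removes the CAT$(0)$ and fullness hypotheses from a theorem of Alizadeh, and $X$ itself need not be hyperbolic. Gromov hyperbolicity cannot replace the isoperimetric inequality, even if $X$ is contractible and no nontrivial element fixes two points. The proof repeatedly replaces vertices by graphs on their neighbors, and it also bounds the Dehn function of $G$.
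\end{abstract}

\tableofcontents

\section{Introduction}

A combination theorem deduces negative curvature of a group from negative curvature of the pieces in a decomposition. Bestvina and Feighn \cite{BF} proved one for graphs of hyperbolic groups, and Dahmani \cite{D} gave an acylindrical version for relatively hyperbolic groups. Over trees, edge groups which are not full are treated in \cite{MR,BW,To}. In higher dimensions, Martin \cite{M} combined hyperbolic groups over a hyperbolic CAT$(0)$ complex. Martin and Osajda \cite{MO} traded the CAT$(0)$ metric for a combinatorial control on geodesics, the Small Angle Property. Relative versions of Martin's theorem are due to Pal and Paul \cite{PP} and Alizadeh \cite{A}.

Our starting point is the main theorem of \cite{A}. There $G$ acts cocompactly and acylindrically on a hyperbolic CAT$(0)$ $M_\kappa$--complex, and the simplex stabilizers are relatively hyperbolic and are full relatively quasiconvex (RQC) subgroups of one another. The conclusion is that $G$ is relatively hyperbolic and the stabilizers are full RQC in $G$. We remove the curvature and fullness hypotheses, and prove a converse.

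Groups are countable. A \emph{complex} is a regular cell complex with simplicial $1$--skeleton; the development of a complex of groups is one after subdivision. We write $G_K$ for the subgroup fixing every vertex of $K$. The following definition records the intended parabolic points.

\begin{definition}\label{system}
Let $G$ act cocompactly on a simply connected complex $X$. Let $\Omega$ be a $G$--set with finitely many orbits and infinite stabilizers $G_\omega$. For $\omega\in\Omega$, let the \emph{domain} $D(\omega)$ be a nonempty connected subgraph of $X$ on which $G_\omega$ acts cocompactly, with $gD(\omega)=D(g\omega)$. For a vertex $v$, put
\[\Omega_v=\{\omega\in\Omega \mid v\in D(\omega),\ G_v\cap G_\omega \text{ is infinite}\}.\]
These data form a \emph{peripheral system} if the following hold.
\begin{enumerate}
\item[(P1)] Each $(G_v,\Omega_v)$ is relatively hyperbolic. That is, $G_v$ is relatively hyperbolic and $\Omega_v$ is, as a $G_v$--set, its set of parabolic points.
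\item[(P2)] For each edge $e=vw$, the group $G_e$ is RQC in $G_v$ and $G_w$, and the two induced structures agree: if $G_e\cap G_\omega$ is infinite, then $\omega\in\Omega_v\Leftrightarrow\omega\in\Omega_w$.
\end{enumerate}
The complex $\hX$ is obtained from $X$ by attaching a cone with apex $\omega$ to each $D(\omega)$. The action is \emph{relatively acylindrical} if, for some $N$, the stabilizer of every embedded edge path of length $N$ in $X$ is finite or parabolic in its vertex groups.
\end{definition}

The natural example comes from gluing the parabolic points of the local groups along edges, as in Section \ref{glue}. One may also add orbits which the local groups do not see, such as flats of $X$. Here is the main result.

\begin{theorem}\label{main}
Let $G$ act cocompactly on a simply connected complex $X$ with a peripheral system. The following are equivalent.
\begin{enumerate}
\item The action is relatively acylindrical and $\hX$ satisfies a linear isoperimetric inequality.
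\item $(G,\Omega)$ is relatively hyperbolic, and each $G_v$ is RQC in $G$ with induced structure $\Omega_v$. Further, if $u,v$ are vertices and $G_u\cap G_v$ is neither finite nor parabolic, then a finite index subgroup of it fixes an edge path from $u$ to $v$.
\end{enumerate}
\end{theorem}

The last sentence of (2) is automatic when fixed sets are connected. Area is measured by counting $2$--cells. A linear isoperimetric inequality then says exactly that the $1$--skeleton is hyperbolic and that loops of bounded length have bounded area. In the full case no coning is needed.

\begin{corollary}\label{full}
Let $G$ act cocompactly on a simply connected complex $X$ satisfying a linear isoperimetric inequality. Suppose the vertex and edge stabilizers are relatively hyperbolic, and each edge group is a full RQC subgroup of its vertex groups, with the induced structure. Suppose all embedded edge paths of some length $N$ have finite stabilizers. Then $G$ is relatively hyperbolic, each maximal parabolic subgroup of $G$ contains one of a vertex group with finite index, and every cell stabilizer is full RQC in $G$.

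If $X$ is CAT$(0)$, or if any two vertices are joined by finitely many combinatorial geodesics, the hypothesis on paths follows from a bound on the distance between two vertices fixed by an infinite subgroup.
\end{corollary}

By a CAT$(0)$ complex we always mean a simplicial $M_\kappa$--complex, $\kappa\leq 0$, on which $G$ acts by isometries. These have quadratic isoperimetric functions, so Corollary \ref{full} contains the theorem of \cite{A}. The triangle-square complexes of weakly modular graphs also have quadratic isoperimetric functions \cite{CCHO}. Martin and Osajda asked whether they have the Small Angle Property, in order to apply \cite[Theorem A]{MO} to them. We do not decide this, but Corollary \ref{full} gives that combination theorem without it.

For CAT$(0)$ complexes we get a complete answer, with no fullness and no hyperbolicity assumption on $X$.

\begin{corollary}\label{cat}
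Let $G$ act cocompactly on a CAT$(0)$ complex $X$ with a peripheral system. Then $(G,\Omega)$ is relatively hyperbolic, with each $G_v$ RQC and with induced structure $\Omega_v$, if and only if the following hold.
\begin{enumerate}
\item[(i)] If $u,v$ are sufficiently distant vertices, then $G_u\cap G_v$ is finite or parabolic in $G_u$.
\item[(ii)] The $1$--skeleton of $\hX$ is hyperbolic.
\item[(iii)] For each $n$ there is an $m$ so that two vertices of a domain $D(\omega)$ joined in $\hX\setminus\{\omega\}$ by an edge path of length at most $n$ are joined in $D(\omega)$ by one of length at most $m$.
\end{enumerate}
\end{corollary}

The construction works for any isoperimetric function. Throughout, $f:\mathbb N\to\mathbb N$ is nondecreasing with $f(n)\geq n$.

\begin{theorem}\label{dehn}
In the setting of Theorem \ref{main}, suppose the action is relatively acylindrical and loops of length $n$ in $\hX$ have area at most $f(n)$. Then $G$ acts cocompactly, with finite edge stabilizers, on a simply connected $2$--complex with isoperimetric function $Cf(Cn)$ whose set of vertices with infinite stabilizer is $\Omega$.
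\end{theorem}

In particular, a finite acylindrical nonpositively curved complex of hyperbolic groups with quasiconvex local maps has at most quadratic Dehn function. The bounds of \cite{LW} allow more general local groups, but in higher dimensions they ask that $2$--cell stabilizers have finite index in edge stabilizers.

One would like simply to delete the words ``CAT$(0)$'' or ``full'' from the theorem of \cite{A}. Neither is possible.

\begin{theorem}\label{sharp}
There are groups, not hyperbolic relative to any collection of proper subgroups, which act cocompactly on
\begin{enumerate}
\item a contractible hyperbolic simplicial complex, so that all stabilizers are trivial or closed hyperbolic surface groups and no nontrivial element fixes two points;
\item a tree, acylindrically, with a peripheral system.
\end{enumerate}
\end{theorem}

An earlier example in the direction of (1) is the action of $\mathbb Z^2$ on the join of two lines \cite{MO}, but there infinite subgroups fix whole lines.

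The proofs in \cite{M,MO,PP,A} build a boundary for $G$. We build a fine hyperbolic graph instead, and so we do not recover their topological description of the boundary. Starting from $\hX$, we delete vertices and reconnect their neighbors using a graph supplied by the vertex stabilizer. This keeps the isoperimetric inequality and shrinks the stabilizers, and acylindricity makes the process stop.

To picture this, split a genus two surface group along a separating curve, let $X$ be the Bass--Serre tree, and take $\Omega=\varnothing$. The edges at a vertex of $X$ can be identified with the vertices of the Farey graph. The first step turns $X$ into a tree of Farey graphs, with infinite cyclic vertex stabilizers. The second replaces each vertex by a graph quasi-isometric to a line. The result is locally finite and the group acts on it geometrically.

The replacement step adapts Farb's argument for bounding Dehn functions of relatively hyperbolic groups \cite{F}. Organizing intersections of subgroups by height recalls the graded relative hyperbolicity of Dahmani and Mj \cite{DM}. Fine graphs were used for combination theorems over trees by Bigdely and Wise \cite{BW}.

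Section \ref{background} collects facts about fine graphs. Section \ref{tools} proves the three lemmas behind the construction, which is carried out in Section \ref{construct}. Section \ref{fixed} finishes the proof of Theorem \ref{main}, and Section \ref{apps} proves the corollaries and Theorem \ref{sharp}.

\section{Background}\label{background}

\subsection{Graphs and Area}

Graphs are simplicial, and a \emph{circuit} is an embedded loop. A set or graph with a $G$--action is \emph{$G$--finite} if it has finitely many orbits of points or cells. We use two facts about an equivariant map $T\to S$ without comment. If $T$ is $G$--finite, the fiber over $s$ is $\Stab(s)$--finite. If $S$ is $G$--finite and the fibers are finite, then they have bounded size and $T$ is $G$--finite.

A subgraph $\Theta\subset\Gamma$ is \emph{undistorted} if it is nonempty and connected, and $d_\Theta\leq\lambda d_\Gamma$ on its vertices for some $\lambda$. A larger subgraph in which every vertex is joined to $\Theta$ by a path of bounded length is again undistorted.

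The \emph{area} of a loop in a complex is the least number of $2$--cells in a van Kampen diagram for it.

\begin{definition}
A connected $G$--finite graph has \emph{$f$--fillings} if there are a constant $C$ and a $G$--finite set of circuits, called \emph{relators}, so that after attaching a disc to each relator, every loop of length $n$ has area at most $Cf(Cn)$. If $f(n)=n$, it has \emph{linear fillings}.
\end{definition}

A loop of length $n$ is a product of conjugates of at most $n$ circuits in its image, so we may equally use a $G$--finite set of loops as relators. Subdividing an invariant set of edges does not affect the property.

\begin{proposition}[{\cite[III.H.2]{BH}}]\label{lip}
A connected graph is hyperbolic if and only if, for some $m$, attaching discs to all circuits of length at most $m$ gives a complex with a linear isoperimetric inequality.
\end{proposition}

A graph is \emph{fine} if each edge lies in finitely many circuits of each length. The next lemma is well known; compare \cite{Bo,MP}.

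\begin{lemma}\label{fine}
A graph with $f$--fillings and finite edge stabilizers is fine.
\end{lemma}
\begin{proof}
A circuit $\gamma$ of length $n$ through an edge $\e$ is the mod $2$ sum of at most $Cf(Cn)$ relators. Keep those summands which can be reached from $\e$ by a chain of summands, consecutive ones sharing an edge. Their sum is a nonzero cycle contained in $\gamma$, so it equals $\gamma$. Each edge lies in finitely many relators, so there are finitely many such sums.
\end{proof}

\subsection{Relatively Hyperbolic Groups}

\begin{definition}[\cite{Bo}]
Let $\Omega$ be an $H$--set. A \emph{model} for $(H,\Omega)$ is a connected, fine, hyperbolic, $H$--finite graph $Z$ with finite edge stabilizers, whose set of vertices with infinite stabilizer is $\Omega$. The pair is \emph{relatively hyperbolic} if it has a model. An infinite subgroup is \emph{parabolic} if it fixes a point of $\Omega$, and \emph{large} otherwise.
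\end{definition}

This agrees with the other usual definitions \cite{Hr}. We allow $\Omega$ to be empty or a single point. For the rest of this section, fix $(H,\Omega)$ and a model $Z$.

We need the following standard facts \cite{Bo,Tu}. The Bowditch boundary $\Omega\sqcup\partial Z$ is a compact metrizable space on which $H$ acts as a convergence group. A point of the Gromov boundary $\partial Z$ lies in the limit set $\Lambda Q$ of a subgroup $Q$ exactly when it is the limit of a sequence in a $Q$--orbit in $Z$. A subgroup is large exactly when it contains a loxodromic element. Its limit set then meets $\partial Z$, and is either perfect or a pair of points of $\partial Z$.

Call two edges of $Z$ \emph{$M$--close} if they are equal or lie on a common circuit of length at most $M$. Each edge is $M$--close to finitely many edges. An edge path is a \emph{$\lambda$--quasigeodesic} if each subpath has length at most $\lambda$ times the distance between its ends. The next lemma is a form of the fellow traveling in \cite{MW}.

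\begin{lemma}\label{close}
For each $\lambda$ there is an $M(\lambda)$ with the following property. Let $\gamma$ be a geodesic, and let $\beta$ be a concatenation of two $\lambda$--quasigeodesics with the same ends as $\gamma$. Then every edge of $\gamma$ is $M(\lambda)$--close to an edge of $\beta$.
\end{lemma}
\begin{proof}
All bounds depend only on $Z$ and $\lambda$. Choose an integer $R$ so that every vertex of $\gamma$ is within $R$ of $\beta$. Let $o$ be the start of $\gamma$, and let $\e=xy$ be an edge of $\gamma$ not in $\beta$, with $x$ nearer to $o$. Let $\alpha_-$ run back along $\gamma$ from $x$ for time $R$, or until it reaches $o$, and then take a shortest path to a vertex $x'\in\beta$. Define $\alpha_+$ from $y$ to $y'\in\beta$ in the same way, running forward. We have $d(o,\cdot)\leq d(o,x)$ on $\alpha_-$ and $d(o,\cdot)\geq d(o,y)$ on $\alpha_+$, so these paths are disjoint. Both lie in the ball $B$ of radius $2R+1$ about $x$.

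We join $x'$ to $y'$ by a path $\eta$ of bounded length, each edge of which lies in $\beta$ or is disjoint from $B$. If $x',y'$ lie on the same quasigeodesic, take the subpath between them. Otherwise, the subpaths from $x'$ and $y'$ to the junction $w$ are at Hausdorff distance at most a bounded integer $R'$. Follow the first until it reaches $w$ or a vertex at distance $2R+2+R'$ from $x$. Cross to the second by a shortest path, and follow it back to $y'$.

The union $\alpha_-\cup\eta\cup\alpha_+$ omits $\e$ and contains an embedded path from $x$ to $y$. With $\e$, this path forms a circuit of bounded length. Its first edge not in $\alpha_-$ has a vertex in $\alpha_-\subset B$, so that edge belongs to $\beta$.
\end{proof}

Choose $R_0$ so that two geodesics from a common vertex to adjacent vertices, each stopped at its end, are within $R_0$ at equal times. Fix $M\geq\max(M(1),2R_0+2)$. For a set of edges $S$, let $S^{+1}$ be the set of edges $M$--close to an edge of $S$, and let $S^{+r}$ be the $r$--fold iterate. We also view sets of edges as subgraphs.

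\begin{lemma}[Thin Polygons]\label{polygon}
Let $c$ be a concatenation of $k$ geodesics.
\begin{enumerate}
\item Any geodesic between two vertices of $c$ lies in $c^{+k}$.
\item If $c$ is a loop, then in the graph $c^{+(k+2)}$ it is a product of conjugates of circuits of length at most $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma \ref{close} by induction on $k$. For (2), let $\gamma_j$ be a geodesic from the first vertex of $c$ to the $j$th. Join $\gamma_j$ to $\gamma_{j+1}$ by geodesic rungs at equal integer times. This cuts $c$ into loops of length at most $2R_0+2$. By (1), each $\gamma_j$ lies in $c^{+k}$ and each rung lies in $(\gamma_j\cup\gamma_{j+1})^{+2}$.
\end{proof}

\subsection{Quasiconvexity}

\begin{definition}[\cite{MW}]
A \emph{core} for $Q<H$ is an undistorted $Q$--finite subgraph of $Z$. We say $Q$ is \emph{RQC} if it has a core. Its \emph{induced structure} is $\Omega(Q)=\{\omega\mid Q\cap H_\omega\text{ is infinite}\}$. It is \emph{full} if $Q\cap H_\omega$ has finite index in $H_\omega$ for all $\omega\in\Omega(Q)$.
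\end{definition}

Mart\'inez-Pedroza and Wise \cite{MW} show that this is independent of the model and equivalent to the definitions in \cite{Hr}. Finite and parabolic subgroups are RQC. The property passes to finite index subgroups and overgroups, and to finite intersections \cite{Hr}. If $Q$ is RQC, any $Q$--finite subgraph of $Z$ lies in a core, since we can connect it to a given core by finitely many orbits of paths.

\begin{lemma}\label{core}
Let $Q$ be RQC.
\begin{enumerate}
\item Every core for $Q$ contains $\Omega(Q)$ and is a model for $(Q,\Omega(Q))$.
\item Distinct points of $\Omega$ have finite common stabilizer.
\item A subgroup of $Q$ is RQC in $(H,\Omega)$ if and only if it is RQC in $(Q,\Omega(Q))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\omega$ is not in the core $J$. Take a shortest path from $\omega$ to $J$, with first edge $\e$ and last vertex $z$. For $g\in Q\cap H_\omega$, the distance from $z$ to $gz$ is bounded in $Z$, hence in $J$. So $g\e$ is $M'$--close to $\e$ for some $M'$ independent of $g$, and $Q\cap H_\omega$ is finite. As an undistorted subgraph of $Z$ is fine and hyperbolic, (1) follows. For (2), apply (1) to the core $\{\omega\}$ for $H_\omega$. For (3), a core inside $J$ is a core in $Z$. Conversely, if $J'\subset Z$ is a core for a subgroup of $Q$, then $QJ'$ lies in a core for $Q$, in which $J'$ is undistorted.
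\end{proof}

\begin{lemma}[Hulls]\label{hull}
Let $V$ be an $H$--finite set with RQC stabilizers, and let $(B_a)_{a\in V}$ be an equivariant family of $\Stab(a)$--finite sets of vertices of $Z$. Let the \emph{hull} $Y_a$ be the set of edges on geodesics between points of $B_a$. For each $r$, the set $Y_a^{+r}$ is $\Stab(a)$--finite, and each edge of $Z$ lies in $Y_a^{+r}$ for a bounded number of $a$.
\end{lemma}
\begin{proof}
Choose a core containing $B_a$. Its geodesics are $\lambda$--quasigeodesics of $Z$ for some $\lambda$, so every edge of $Y_a$ is $M(\lambda)$--close to an edge of the core. This gives the first statement. Hence the pairs $(a,\e)$ with $\e\in Y_a^{+r}$ form an $H$--finite set. The second statement follows because edge stabilizers are finite.
\end{proof}

We deduce a version of the finite height theorem of Hruska and Wise \cite{HW}.

\begin{lemma}[Finite Height]\label{height}
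Let $V$ be an $H$--finite set with RQC stabilizers. There is a $b$ so that each $\xi\in\partial Z$ lies in $\Lambda\Stab(a)$ for at most $b$ points $a\in V$. In particular, a large subgroup fixes at most $b$ points of $V$.
\end{lemma}
\begin{proof}
Choose orbits $B_a$ of $\Stab(a)$ equivariantly. Suppose $\xi\in\Lambda\Stab(a_i)$ for $i=1,\dots,n$. Pick $z_i\in B_{a_i}$. Then pick $z_i'\in B_{a_i}$ so near $\xi$ that some edge $\e$ of $[z_1,z_1']$ is further than $3M$ from all the geodesics $[z_1,z_i]$ and $[z_i',z_1']$. By Lemma \ref{polygon}, $\e\in Y_{a_i}^{+3}$ for every $i$, so Lemma \ref{hull} bounds $n$.
\end{proof}

\section{Geometric Tools}\label{tools}

\subsection{The Extension and Replacement Lemmas}

\begin{lemma}[Extension Lemma]\label{extension}
Let $\Gamma\subset\Gamma'$ be $G$--finite graphs with $\Gamma$ connected. Suppose each vertex $x$ of $\Gamma'$ is joined to $\Gamma$ by a path with finite $\Stab(x)$--orbit. Then the inclusion is a quasi-isometry. Further, there is a $G$--finite set of loops so that each loop of length $n$ in $\Gamma'$ is homotopic, across $n$ of them, to a loop of length at most $Cn$ in $\Gamma$. In particular, if $\Gamma$ has $f$--fillings, so does $\Gamma'$.
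\end{lemma}
\begin{proof}
Choose equivariantly a finite nonempty set $\Phi(x)$ of paths from $x$ to $\Gamma$, containing only the trivial path if $x\in\Gamma$. The paths $\alpha^{-1}\cdot xy\cdot\beta$, where $xy$ is an edge of $\Gamma'$, $\alpha\in\Phi(x)$ and $\beta\in\Phi(y)$, form a $G$--finite set. Close up one path from each orbit by a path in $\Gamma$, and take all translates of the resulting loops. Given a path or loop of length $n$ in $\Gamma'$, choose an element of $\Phi(x)$ at each of its vertices. Then $n$ of our loops push it to a path or loop of length at most $Cn$ in $\Gamma$. Both statements follow.
\end{proof}

\begin{lemma}[Replacement Lemma]\label{replacement}
Let $\Gamma$ have $f$--fillings and at least one edge, and let $U$ be a $G$--invariant set of pairwise nonadjacent vertices. Let
\[\Gamma'=(\Gamma\setminus U)\cup\bigcup_{u\in U}L_u\]
be a $G$--finite graph with no vertex in $U$, where $L_{gu}=gL_u$. Suppose that each $L_u$ contains the neighbors of $u$ and has linear fillings as a $\Stab(u)$--graph, and that the vertices of $\Gamma'$ outside $\Gamma$ have finite stabilizers.
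\begin{enumerate}
\item $\Gamma'$ has $f$--fillings.
\item If $f$ is linear and $\Theta\subset\Gamma$ is undistorted, then $\Theta'=(\Theta\setminus U)\cup\bigcup_{u\in U\cap\Theta}L_u$ is undistorted in $\Gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The graph $\Gamma'$ is connected because each $L_u$ is. By the Extension Lemma, $\Gamma^+=\Gamma\cup\Gamma'$ has $f$--fillings for some set $\RR$ of circuits. A \emph{corner} of a relator is a subpath $a,u,b$ with $u\in U$. For one relator $\rho_0$ in each orbit, replace every corner by a path in $L_u$ from $a$ to $b$, its \emph{detour}, obtaining a loop $\rho_0'$ in $\Gamma'$. For any other relator $\rho$, choose $g$ with $\rho=g\rho_0$ and put $\rho'=g\rho_0'$. Let $\ell$ bound the lengths of all $\rho$ and $\rho'$. As relators for $\Gamma'$ we take all translates of the $\rho_0'$, and of the relators of $L_u$ for one $u$ in each orbit.

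Let $\gamma$ be a loop in $\Gamma'$, and take a diagram for it over $\RR$ with $A$ faces. A vertex $x$ of the diagram mapping to $u\in U$ is not on the boundary. So the $d(x)$ corners at $x$ close up, and their detours form a loop of length at most $\ell d(x)$ in $L_u$. Replace each face $\rho$ by $\rho'$, and fill the hole left by each $x$ inside $L_u$. Since $\sum_x d(x)\leq\ell A$, the new area is at most a constant times $A$. This proves (1).

For (2), let $\Theta^+$ be the union of $\Theta$, $\Theta'$ and all edges at vertices of $U\cap\Theta$. Every vertex of $L_u$ is joined in $L_u$ to a neighbor of $u$ by a path of bounded length. As $\Gamma\subset\Gamma^+$ is a quasi-isometry, $\Theta^+$ is undistorted in $\Gamma^+$.

Join two vertices of $\Theta'$ by a geodesic $p$ of $\Gamma'$ and a geodesic $q$ of $\Theta^+$. Then $|q|=O(|p|)$, so $p+q$ is the mod $2$ sum of $O(|p|)$ relators from $\RR$. Suppose $q$ contains the subpath $a,u,b$ with $u\in U$. Then $u\in\Theta$, and the only edges of $p+q$ at $u$ are $au$ and $ub$. View the corners at $u$ of our relators as edges joining neighbors of $u$. The vertices of odd degree are exactly $a$ and $b$, so some of these corners form a path from $a$ to $b$. Their detours join $a$ to $b$ in $L_u$. Doing this at every such $u$ uses each corner at most once, and turns $q$ into a path of length $O(|p|)$ in $\Theta'$.
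\end{proof}

\subsection{The Filling Lemma}

We now produce the graphs $L_u$. Coning off quasiconvex subsets keeps a graph hyperbolic, but it can create infinitely many orbits of short loops. The point is that finitely many orbits of new edges and triangles fill all of them with bounded area.

\begin{lemma}[Filling Lemma]\label{filling}
Let $(H,\Omega)$ be relatively hyperbolic and let $V$ be an $H$--finite set with RQC stabilizers. There is an $H$--finite graph $L$ with linear fillings and at least one edge, whose vertex set is $V\sqcup\Omega\sqcup F$, where the points of $F$ have finite stabilizers. Every edge with no end in $F$ has infinite stabilizer.
\end{lemma}
\begin{proof}
Let $Z$ be a model; if it is a point, attach a free orbit of pendant edges. Choose equivariantly, for $a\in V$, a core $Z_a$ for $\Stab(a)$ with at least one edge. Enlarge $V$ by one point $a$ for each edge of $Z$, with $Z_a$ equal to that edge. These points will belong to $F$.

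Let $\Gamma$ be the bipartite graph on $Z^{(0)}\sqcup V$ joining $a$ to each vertex of $Z_a$. Given uniformly quasiconvex subgraphs of a hyperbolic graph, joining every two vertices which lie in a common one gives a hyperbolic graph \cite[Proposition 2.6]{KR}. Applied to the $Z_a$, this gives a graph quasi-isometric to $\Gamma$. So $\Gamma$ is hyperbolic, and we take $m$ for it as in Proposition \ref{lip}.

Let $Y_a$ be the hull of the vertices of $Z_a$, and put $W_a=Y_a^{+(m+3)}$. Define $\Gamma'\supset\Gamma$ on the same vertices by joining $a$ to each vertex of $W_a$, and joining distinct $a,b\in V$ when $W_a$ and $W_b$ share an edge. Attach a triangle to $z,a,b$ whenever $z$ is an end of a common edge of $W_a$ and $W_b$. By Lemma \ref{hull}, this complex is $H$--finite.

\begin{claim}
The circuits of $\Gamma$ of length at most $m$ have bounded area in this complex.
\end{claim}
\begin{proof}[Proof of Claim]
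Write the circuit as $\gamma=(z_0,a_1,z_1,\dots,a_k,z_k=z_0)$. Put $I=\{a_1,\dots,a_k\}$ and $W=\bigcup_{a\in I}W_a$, and let $E$ be the subcomplex spanned by $I$ and the vertices of $W$.

To an edge $zz'$ of $W_a$, with $a\in I$, assign the homotopy class in $E$ of the path $z,a,z'$. If the edge also lies in $W_b$, the triangles $z,a,b$ and $z',a,b$ show that $b$ gives the same class. We obtain a homomorphism $\theta$ from the edge path groupoid of $W$ to that of $E$. It sends any path in $W_a$ from $z$ to $z'$ to the class of $z,a,z'$. In particular, it kills every loop contained in a single $W_a$.

Let $c_i$ be a geodesic of $Z$ from $z_{i-1}$ to $z_i$, and let $c=c_1\cdots c_k$. Then $c_i\subset Y_{a_i}$, so $\theta(c)=\gamma$. A circuit of length at most $M$ in $c^{+(k+2)}$ has an edge in some $c_i^{+(k+2)}$, so it lies in $c_i^{+(k+3)}\subset W_{a_i}$. By Lemma \ref{polygon}, $\theta(c)$ is trivial. Thus $\gamma$ is nullhomotopic in $E$.

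The vertices of $W$ are pairwise nonadjacent in $E$, and the link of each is a graph on a subset of $I$. Choose one vertex of $W$ for each link which occurs. Fix the vertices of $\gamma$, and send every other vertex of $W$ to the chosen vertex with the same link. This retracts $E$ onto a subcomplex containing $\gamma$ whose number of vertices is bounded in terms of $m$. Up to isomorphism there are finitely many such complexes with a nullhomotopic circuit, which bounds the area of $\gamma$.
\end{proof}

By the claim and the choice of $m$, loops in $\Gamma$ have linear area in $\Gamma'$. By the Extension Lemma, $\Gamma'$ has linear fillings. To get $L$, subdivide every edge with finite stabilizer.
\end{proof}

\section{Constructing a Model for $G$}\label{construct}

In this section we fix an action of $G$ on $X$ and a function $f$ as in Theorem \ref{dehn}.

\subsection{Clusters and Their Stabilizers}

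A \emph{cluster} is the vertex set $K$ of a finite nonempty connected subgraph of $X$. The pointwise stabilizer $G_K$ has finite index in the setwise stabilizer $\Stab(K)$. By (P2), the set
\[\Omega_K=\{\omega\in\Omega_v\mid G_K\cap G_\omega\text{ is infinite}\}\]
does not depend on the choice of $v\in K$. For the same reason, a subgroup of $G_K$ is large in one $G_v$ with $v\in K$ exactly when it is large in all of them.

\begin{lemma}\label{cluster}
\
\begin{enumerate}
\item Each $(G_K,\Omega_K)$ is relatively hyperbolic, and if $K\subset K'$ are clusters, then $G_{K'}$ is RQC in it.
\item There is an $N_0$ so that if $|K|\geq N_0$, then $G_K$ is finite or $\Omega_K$ is a single point.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $e=vw$, (P2) and Lemma \ref{core}(3) show that a subgroup of $G_e$ is RQC in $G_v$ if and only if it is RQC in $G_w$. So if $G_K$ is RQC in $G_v$ for one $v\in K$, it is for all. In that case, for any edge $e=vw$ with $v\in K$, the group $G_{K\cup\{w\}}=G_K\cap G_e$ is RQC in $G_v$. By induction, $G_K$ is RQC in $G_v$ whenever $v\in K$. Now (1) follows from Lemma \ref{core}.

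Suppose $G_K$ is large. Apply Lemma \ref{height} to the action of each $G_v$ on the edges at $v$. It gives a uniform bound on the valence of the graph spanned by $K$. By relative acylindricity this graph has no embedded path of length $N$, so $|K|$ is bounded. If $G_K$ is parabolic, then $\Omega_K$ is a point by Lemma \ref{core}(2).
\end{proof}

\subsection{The Induction}

\begin{definition}
A $G$--finite graph $\Gamma$ with at least one edge is \emph{$k$--admissible} if it has $f$--fillings and the following hold.
\begin{enumerate}
\item[A1.] Its vertex set is the disjoint union of $\Omega$, a set of clusters of size at least $k$, and a set of \emph{auxiliary} vertices with finite stabilizers.
\item[A2.] An edge with no auxiliary end either joins two clusters whose union is a cluster, or joins a cluster $K$ to a point of $\Omega_K$.
\item[A3.] If $f$ is linear, then for each vertex $v$ of $X$ there is an undistorted $G_v$--finite subgraph $\Theta_v$. Every cluster in $\Theta_v$ contains $v$, and $\Theta_v\cap\Omega\subset\Omega_v$.
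\end{enumerate}
It is \emph{nested} if, of any two adjacent clusters, one contains the other.
\end{definition}

To get a $1$--admissible graph, take the $1$--skeleton of $\hX$ and regard each vertex $v$ of $X$ as the cluster $\{v\}$. Subdivide each cone edge $v\omega$ with $\omega\notin\Omega_v$; these edges have finite stabilizers. If $\hX$ is a point, attach a free orbit of pendant edges. Let $\Theta_v$ be the single vertex $\{v\}$.

\begin{lemma}\label{nest}
If there is a $k$--admissible graph $\Gamma$, there is a nested one.
\end{lemma}
\begin{proof}
Call an edge $KK'$ \emph{bad} if neither cluster contains the other. For each bad edge, add the vertex $K\cup K'$ and join it to $K$ and $K'$, reusing any vertices and edges already present. A cluster has finitely many subsets, so the Extension Lemma applies to the resulting graph $\Gamma^+$. Delete the bad edges to get $\Gamma'$. Sending each bad edge to the path $K,K\cup K',K'$ defines an equivariant $2$--Lipschitz retraction $\Gamma^+\to\Gamma'$. The images of the relators give $\Gamma'$ $f$--fillings, and the images of the $\Theta_v$ satisfy A3. Conditions A1 and A2 are clear.
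\end{proof}

\begin{lemma}\label{step}
If there is a nested $k$--admissible graph $\Gamma$, there is a $(k+1)$--admissible graph.
\end{lemma}
\begin{proof}
Let $U$ be the set of clusters of size $k$ in $\Gamma$. They are pairwise nonadjacent because $\Gamma$ is nested. Take one $K$ from each orbit in $U$. Its neighbors are auxiliary vertices, points of $\Omega_K$, and clusters $K'\supsetneq K$. Let $V$ be the $G_K$--finite set of neighbors outside $\Omega$. The stabilizer in $G_K$ of a point of $V$ is finite or contains some $G_{K'}$ with finite index, so it is RQC by Lemma \ref{cluster}.

The Filling Lemma for $(G_K,\Omega_K)$ gives a graph $L$ on $V\sqcup\Omega_K\sqcup F$. Add the induced $G$--set $G\times_{G_K}F$ to our auxiliary vertices, and let $L_K$ be the union of the finitely many $\Stab(K)$--translates of $L$. Each translate contains the nonempty set $V\sqcup\Omega_K$, and the vertices of $L_K$ outside $L$ have finite stabilizers. By the Extension Lemma, $L_K$ has linear fillings for $G_K$, hence for $\Stab(K)$. Put $L_{gK}=gL_K$, and apply the Replacement Lemma to obtain $\Gamma'$ with $f$--fillings.

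Condition A1 holds with $k+1$. For A2, an edge of $L$ with no auxiliary end has infinite stabilizer in $G_K$. It cannot join two points of $\Omega_K$, by Lemma \ref{core}(2). If it joins two clusters, both contain $K$, so their union is a cluster. If it joins $K'$ to $\omega\in\Omega_K$, then $G_{K'}\cap G_\omega$ is infinite, so $\omega\in\Omega_{K'}$.

For A3, use the undistorted graph $\Theta_v'$ from the Replacement Lemma. If $K\in U\cap\Theta_v$, then $v\in K$. Therefore the clusters of $L_K$ contain $v$, and $\Omega_K\subset\Omega_v$. Also $L_K$ is $G_K$--finite with $G_K<G_v$, so $\Theta_v'$ is $G_v$--finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dehn}]
By the last two lemmas there is a nested $N_0$--admissible graph $\Gamma$. For each cluster $K$ of $\Gamma$ with $G_K$ infinite, write $\Omega_K=\{\omega(K)\}$. Add an edge from $K$ to $\omega(K)$, and add it to $\Theta_v$ when $K\in\Theta_v$. By the Extension Lemma the graph remains admissible.

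Let $Z$ be the simplicial graph obtained by identifying each such $K$ with $\omega(K)$. Every edge of $Z$ lifts to $\Gamma$, and the preimage of each vertex spans a graph of diameter at most $2$. So $\Gamma\to Z$ is a quasi-isometry, and a loop of length $n$ in $Z$ is the image of one of length at most $3n$. Hence the images of the relators give $Z$ $f$--fillings.

The vertices of $Z$ with infinite stabilizer are exactly the points of $\Omega$. Consider an edge of $\Gamma$ whose two ends have infinite stabilizers. It joins $K$ to $\omega(K)$, or it joins clusters $K\subset K'$, in which case $\omega(K')=\omega(K)$. Either way it is collapsed. Thus $Z$ has finite edge stabilizers, and attaching its relators gives the required complex.
\end{proof}

\begin{proposition}\label{suff}
If $f$ is linear, then $(G,\Omega)$ is relatively hyperbolic and each $G_v$ is RQC with $\Omega(G_v)=\Omega_v$.
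\end{proposition}
\begin{proof}
The graph $Z$ above is hyperbolic by Proposition \ref{lip} and fine by Lemma \ref{fine}, so it is a model. The image of $\Theta_v$ is a core for $G_v$ which meets $\Omega$ inside $\Omega_v$. By Lemma \ref{core}(1), $\Omega(G_v)\subset\Omega_v$. The other inclusion holds by definition.
\end{proof}

\section{Fixed Paths and the Converse}\label{fixed}

\subsection{Large Subgroups Fix Paths}

\begin{proposition}\label{paths}
Assume (1) of Theorem \ref{main}. If $u\neq v$ are vertices of $X$ and $H=G_u\cap G_v$ is large, then a finite index subgroup of $H$ fixes an edge path from $u$ to $v$ in $X$.
\end{proposition}
\begin{proof}
By Proposition \ref{suff}, $(G,\Omega)$ has a model $Z$, and all vertex and edge stabilizers of $\hX$ are RQC. Fix a vertex $z\in Z$ and an embedded path $p$ from $u$ to $v$. There is an $A$ so that, for every $h\in H$, the mod $2$ cycle $p+hp$ is the boundary of a set of at most $A$ $2$--cells of $\hX$. Put $r=A+1$.

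Let $E_0$ consist of the edges of $p$ and of one $2$--cell from each orbit. For an edge $e$ of $\hX$, let $B_e=\{gz\mid g^{-1}e\in E_0\}$, with hull $Y_e$. Each $2$--cell $t$ then has a point $z_t$ which lies in $B_e$ for all its edges $e$. For an embedded path $q$ from $u$ to $v$ in $\hX$, set
\[W_q=\bigcap_{e\subset q}Y_e^{+r}.\]
By Lemma \ref{hull}, an edge of $Z$ lies in finitely many $W_q$. Also $W_q$ is $G_q$--finite. Indeed, for subgroups $Q,Q'$ and an edge $\e$ of $Z$, the $(Q\cap Q')$--orbit of an edge $g\e=g'\e$ with $g\in Q$ and $g'\in Q'$ is determined by the element $g^{-1}g'$ of the finite group $\Stab(\e)$.

\begin{claim}
There is a $B$ so that for $h\in H$, the edges of any geodesic $[z,hz]$ are covered by $B$ of the sets $W_q$.
\end{claim}
\begin{proof}[Proof of Claim]
Choose a set $T$ of at most $A$ cells with $\partial T=p+hp$. Call $z$, $hz$ and the $z_t$ with $t\in T$ \emph{marked}. Fix an edge $\e$ of $[z,hz]$. Consider the equivalence relation on marked points generated by being joined by a geodesic with no edge in $\{\e\}^{+r}$. If $z$ and $hz$ were equivalent, they would be joined by at most $r$ such geodesics, contradicting Lemma \ref{polygon}. Let $T'$ consist of the $t\in T$ with $z_t$ equivalent to $z$. The chain $c=p+\partial T'$ has boundary $u+v$.

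Let $e$ be an edge with $\e\notin Y_e^{+r}$, so that all marked points in $B_e$ are equivalent. If they are equivalent to $z$, then $e$ is not in $hp$ and every cell of $T$ containing $e$ is in $T'$. So $e$ does not occur in $c=hp+\partial(T\setminus T')$. If they are not, then $e$ lies neither in $p$ nor in a cell of $T'$, and again it does not occur in $c$.

Hence $c$ contains an embedded path $q$ from $u$ to $v$ with $\e\in W_q$. This path uses only edges of $p$ and of cells in $T$, so boundedly many $q$ occur as $\e$ varies.
\end{proof}

\begin{claim}
Every $\xi\in\Lambda H\cap\partial Z$ lies in some $\Lambda G_q$.
\end{claim}
\begin{proof}[Proof of Claim]
Take $h_n\in H$ with $h_nz\to\xi$, and geodesics $\gamma_n=[z,h_nz]$. For fixed $k$ and large $m,n$, the geodesic $[h_mz,h_nz]$ is far from $z$, so the first $k$ edges of $\gamma_n$ lie in the finite set $\gamma_m^{+2}$. A subsequence therefore converges edge by edge to a ray $\gamma$ ending at $\xi$. Each initial segment of $\gamma$ is covered by $B$ of the $W_q$, and each edge lies in finitely many of them. By K\"onig's lemma, $B$ of them cover $\gamma$. One contains infinitely many edges of $\gamma$, and since it is $G_q$--finite, $\xi\in\Lambda G_q$.
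\end{proof}

There are countably many paths $q$, and the countably many points of $\Lambda H\cap\Omega$ are not isolated in $\Lambda H$. By Baire's theorem, some $\Lambda G_q$ has nonempty interior $O$ in $\Lambda H$. Choose a convergence sequence $(g_n)$ in $G_q$ with repelling point in $O$ and attracting point $\xi_+\in\Lambda G_q$. The compact set $\Lambda H\setminus O$ is $G_q$--invariant, and its translates by the $g_n$ converge to $\xi_+$. So it is contained in $\{\xi_+\}$, and $\Lambda G_q=\Lambda H$.

It follows that $\Lambda G_{hq}=\Lambda H$ for all $h\in H$. By Lemma \ref{height}, the paths $hq$ together have finitely many vertices. Thus $G_q$ has finite index in $H$. It is then large, so $q$ avoids the cone points.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{suff} and \ref{paths} show that (1) implies (2). Assume (2). A subgroup of $G_v$ is large in $G_v$ exactly when it is large in $G$. So Lemma \ref{height}, applied to the vertices of $X$, gives relative acylindricity.

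Any two vertices $x,y$ of $\hX$ are joined by an edge path with finite $(G_x\cap G_y)$--orbit. This is clear if that group is finite, and it is assumed if the group is large. If it is parabolic and fixes $\omega$, then $x$ and $y$ are each equal or adjacent to $\omega$.

Apply the Filling Lemma to $(G,\Omega)$ with $V=X^{(0)}$, and add the edges of $\hX$. By the Extension Lemma, this gives a graph $\Gamma\supset\hX^{(1)}$ with linear fillings whose other vertices have finite stabilizers. For each vertex $x$ of $\Gamma$, choose equivariantly a finite nonempty set $\Phi(x)$ of vertices of $\hX$, with $\Phi(x)=\{x\}$ for $x\in\hX$. For each edge $xy$ and all $x'\in\Phi(x)$, $y'\in\Phi(y)$, the previous paragraph lets us choose equivariantly a finite nonempty set of paths in $\hX$ between $x'$ and $y'$. For an edge of $\hX$ we choose only the edge itself.

Selecting one option for each vertex, and then one for each edge, defines a retraction $\varphi:\Gamma\to\hX^{(1)}$. It need not be equivariant. However, each relator of $\Gamma$ has finitely many possible images, so all the images lie in a $G$--finite set of loops. The complex $\hX$ is simply connected, because $X$ is and the domains are connected. Hence these loops have bounded area in $\hX$. Filling a loop of $\hX$ in $\Gamma$ and applying $\varphi$ gives a linear isoperimetric inequality.
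\end{proof}

\section{Applications and Examples}\label{apps}

\subsection{Gluing Parabolic Points}\label{glue}

Suppose the vertex and edge groups of a cocompact action are relatively hyperbolic, with sets of parabolic points $\Pi_v$ and $\Pi_e$. Suppose each edge group is RQC in its vertex groups and has the induced structure. The inclusions $\Pi_e\to\Pi_v$ define a $G$--finite graph $\Pi$ with vertex set $\bigsqcup\Pi_v$ and edge set $\bigsqcup\Pi_e$, which maps to $X$. Let $\Omega$ be its set of components, and let $D(\omega)$ be the image of $\omega$.

If no component has two vertices over one vertex of $X$, this is a peripheral system with $\Omega_v=\Pi_v$. That condition is necessary for the local structures to be induced by a structure on $G$. It holds when $X$ is a tree, since $\Pi\to X$ is locally injective.

It also holds when the edge groups are full. In that case the stabilizers of the vertices of a component are commensurable, and Lemma \ref{core}(2) applies. Further, $\Pi$ then has bounded valence, since its edge stabilizers have finite index in its vertex stabilizers.

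\subsection{Proofs of the Corollaries}

We recall two properties of a cocompact CAT$(0)$ complex $X$. First, it has a quadratic isoperimetric function; see also \cite{W}. Coning a loop of length $n$ to a point along geodesics gives an $O(n)$--Lipschitz map from the unit square. There are finitely many shapes, so the cover by open vertex stars has a positive Lebesgue number. The map therefore has a simplicial approximation with $O(n^2)$ triangles.

Second, the geodesic $[u,v]$ meets a number of open simplices bounded in terms of its length \cite[I.7]{BH}, and $G_u\cap G_v$ preserves each of them. So $X$ has the following property, as does any complex with finitely many combinatorial geodesics between each pair of vertices.
\begin{itemize}
\item[($\star$)] For all vertices $u,v$, a finite index subgroup of $G_u\cap G_v$ fixes an edge path from $u$ to $v$ whose length is bounded in terms of $d(u,v)$.
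\end{itemize}

\begin{lemma}\label{acyl}
Assume ($\star$). Then condition (i) of Corollary \ref{cat} is equivalent to relative acylindricity. If the edge groups are full and vertices fixed by a common infinite subgroup are at bounded distance, then long embedded paths have finite stabilizers.
\end{lemma}
\begin{proof}
A finite index subgroup of a large group is large, so relative acylindricity and ($\star$) give (i). Conversely, assume (i) and let a large group $H$ fix an embedded path $v_0,\dots,v_n$. The distances $d(v_0,v_i)$ are bounded. By ($\star$), a finite index subgroup of $H$ fixes a connected graph of bounded diameter containing all the $v_i$. This graph has bounded valence by Lemma \ref{height}, so $n$ is bounded.

In the full case the same argument applies when $H$ is parabolic. Each edge at $v$ fixed by a parabolic subgroup of $G_v$ lifts to an edge of $\Pi$ at its fixed point, so the valence is again bounded.
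\end{proof}

\begin{proof}[Proof of Corollary \ref{full}]
Use the peripheral system of Section \ref{glue}. A path in a domain has infinite stabilizer, by commensurability. So the domains have bounded valence and no embedded paths of length $N$, and hence bounded size. A loop in $\hX$ can thus be pushed off each cone point at bounded cost in length and area, and $\hX$ satisfies a linear isoperimetric inequality.

By Theorem \ref{main}, $(G,\Omega)$ is relatively hyperbolic and the vertex groups are RQC. So are their finite intersections $G_\sigma$. As $D(\omega)$ is finite, $G_v\cap G_\omega$ has finite index in $G_\omega$ for each $v\in D(\omega)$. If $G_\sigma\cap G_\omega$ is infinite, then $\omega\in\Omega(G_v)=\Omega_v$ for every vertex $v$ of $\sigma$. Therefore $G_\sigma\cap G_\omega$ has finite index in $G_\omega$. The last statement is Lemma \ref{acyl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cat}]
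By Theorem \ref{main}, ($\star$) and Lemma \ref{acyl}, it suffices to show that (ii) and (iii) together are equivalent to a linear isoperimetric inequality for $\hX$.

Such an inequality gives (ii). For (iii), close up a path of length $n$ from $x$ to $y$ through $\omega$, and write the loop as the mod $2$ boundary of $O(n)$ cells. The triangles at $\omega$ give a chain of $O(n)$ edges in $D(\omega)$ with boundary $x+y$.

Conversely, by (ii) and Proposition \ref{lip} we need only bound the area of circuits of bounded length. By (iii), such a circuit is homotopic across boundedly many cone triangles to a loop of bounded length in $X$, and this loop has bounded area.
\end{proof}

\subsection{Two Examples}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $B$ be the quaternion division algebra over $\mathbb Q$ ramified exactly at $2$ and $3$, and let $\OO\cong\mathbb Z^4$ be a maximal order. We use three classical facts \cite{V}. The group $\OO^1$ of elements of norm one is a cocompact lattice in $\mathrm{SL}_2(\mathbb R)$. A quadratic field in which neither $2$ nor $3$ splits embeds in $B$. All maximal orders of $B$ are conjugate.

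Let $S<\OO^1$ be torsion free of finite index, so that $S$ is a closed surface group. Let $G=\OO\rtimes S$, with $S$ acting by left multiplication. Then $G$ acts freely and cocompactly on $(\OO\otimes\mathbb R)\times\mathbb H^2$. Triangulate equivariantly so that the planes $\{a\}\times\mathbb H^2$ with $a\in\OO$ are subcomplexes, and cone them off. The resulting complex $X$ is contractible. The cone points are stabilized by conjugates of $S$, and all other points have trivial stabilizers. If $(a,s)$ fixes distinct cone points $x,x'\in\OO$, then $(s-1)(x-x')=0$, so $s=1$ and $a=0$.

We show that $X$ is bounded, hence hyperbolic. Let $|a|$ be the distance between the cone points $0$ and $a$. Then $|a+a'|\leq|a|+|a'|$, and $|sa|=|a|$ for $s\in S$. So for fixed $b\in\OO$, the numbers $|\lambda b|$ with $\lambda\in\OO^1$ are bounded.

If $t\equiv3\pmod 6$, the polynomial $x^2-tx+1$ is irreducible modulo $2$ and modulo $3$. It therefore has a root in $B$. This root lies in a maximal order, so a conjugate $\lambda$ of it lies in $\OO^1$. Now $tb=\lambda b+\lambda^{-1}b$, so $|tb|$ is bounded for these $t$, and hence for all $t\in\mathbb Z$. Letting $b$ run over a basis shows that $|\cdot|$ is bounded on $\OO$. By cocompactness, $X$ is bounded.

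In any relatively hyperbolic structure on $G$, the normal subgroup $\mathbb Z^4$ is parabolic. Its unique fixed point is then fixed by $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $P$ be the group of maps $x\mapsto3^kx+c$ of $\mathbb R$, with $k\in\mathbb Z$ and $c\in\mathbb Z[1/3]$. The points $y_1=0$ and $y_2=1/2$ lie in different orbits and have infinite cyclic stabilizers $A_1,A_2$. Take a second copy $P',A_1',A_2'$. The Bass--Serre tree $T$ of $P*P'$ is a model for it. The subgroup $H_i=A_i*A_i'$ has the orbit $T_i$ of the base edge as a core. Let $G$ be the HNN extension of $P*P'$ whose stable letter $t$ conjugates $H_1$ to $H_2$, taking $A_1$ to $A_2$ and $A_1'$ to $A_2'$. Its Bass--Serre tree $X$ has a peripheral system by Section \ref{glue}.

The edges at the base vertex of $X$ correspond to the translates of $T_1$ and $T_2$. The translates of $T_i$ through the vertex of $T$ fixed by $P$ are labeled by the points $y\in Py_i$. The one labeled $y$ contains, at that vertex, the edges $p\in P$ with $p(y_i)=y$. An affine map is determined by two values, so distinct translates share at most one edge at any vertex, and hence at most one edge. An element preserving both therefore fixes an edge of $T$, or fixes a common vertex and two distinct labels. Either way it is trivial. Thus segments of length two in $X$ have trivial stabilizers.

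In any relatively hyperbolic structure on $G$, the groups $P$ and $P'$ are parabolic, being solvable and not virtually cyclic. As $P\cap tPt^{-1}$ is infinite, $t$ fixes the parabolic point of $P$. Likewise it fixes that of $P'$. Since $t$ has infinite order, the two points coincide, and $G$ fixes this point.
\end{proof}

\end{document}
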